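\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\title{A bound on the size of a toroidal surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that if Dehn surgery on a hyperbolic knot in the 3-sphere gives an irreducible manifold, then the number of its JSJ tori that meet the core of the surgery in at most $m$ points is bounded by a function of $m$ alone, of order $(\log m)^2$.
\end{abstract}

\section{Introduction}

Let $K$ be a hyperbolic knot in $S^3$, let $K(r)$ be the result of $r$-surgery on $K$, and let $K^*\subset K(r)$ be the core of the attached solid torus. An incompressible torus in $K(r)$ cannot miss $K^*$, so it leaves a punctured torus in the knot exterior. When $r$ is not an integer these tori are understood: by Gordon and Luecke \cite{GL2}, $K$ is one of the knots of Eudave-Mu\~noz \cite{EM}, and $K(r)$ has a single JSJ torus. For integral slopes no classification is known. A question of Motegi, recorded in \cite{Ts}, asks whether the number of JSJ pieces of $K(r)$ is bounded independently of $K$ and $r$.

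The known partial answers concern tori with one or two punctures. For disjoint non-parallel once punctured tori, Tsutsumi \cite{Ts} obtained the bound seven, and Valdez-S\'anchez \cite{VS} the sharp bound five. For twice punctured tori, Aranda, Ram\'{\i}rez-Losada and Rodr\'{\i}guez-Viorato \cite{ARR} obtained the bound six, provided that the tori are nested. Eudave-Mu\~noz and Teragaito \cite{ET} constructed surgeries with five JSJ tori, all twice punctured, and suggested that five is the maximum for tori of any kind. We know of no bound for three or more punctures, or for twice punctured tori that are not nested. Yet the number of punctures can be arbitrarily large \cite{Te}.

In this note we give a bound for every number of punctures, with no nesting hypothesis. Suppose that $K(r)$ is irreducible, and that $n$ of its JSJ tori meet $K^*$ in at most $m$ points each. We prove in Theorems \ref{linear} and \ref{main} that
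\[
n\le 45m+2 \qquad\text{and}\qquad n\le 45\,\bigl(\lfloor \log_{4/3} m\rfloor+1\bigr)^2+2 .
\]
This answers Motegi's question affirmatively for surgeries with a bounded number of punctures on each torus. It also shows that a surgery with $n$ JSJ tori needs a torus with exponentially many punctures in $\sqrt n$. We do not settle the question in full, and in the cases treated in \cite{Ts,VS,ARR} the earlier constants are better.

The proof uses the graphs of intersection described in \cite{Go}, together with theorems of Gabai \cite{Ga}, Gordon and Luecke \cite{GL1}, and Weidmann \cite{We}. Our way of enlarging a complex along parallel edges is in the spirit of Stallings folding \cite{St} and of the orbit counting of Agol, Hass and Thurston \cite{AHT}.

\section{The bound}

We intersect the tori with a level sphere of $K$ and obtain a 2-complex in $K(r)$. Starting from $K^*$, we enlarge a subcomplex in steps until it contains an essential curve of every torus. We show that few steps are needed, and that a subcomplex built in few steps contains essential curves of only a few tori.

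By \cite{GL2} we may assume that $r$ is an integer. Let $M$ be the exterior of $K$ and let $Y=K(r)$. Consider two surfaces properly embedded in $M$, with non-empty boundaries of slopes $1/0$ and $r$. We say that they \emph{meet essentially} if they are transverse, each boundary component of one meets each boundary component of the other in one point, and no arc of intersection is boundary parallel in either surface. We use three known results.

\begin{enumerate}
\item[(A)] (Gabai \cite[Section 4]{Ga}.) If $Q\subset M$ is incompressible and boundary incompressible, with boundary slope $r$, then there is a sphere $P\subset S^3$ such that $P\cap M$ and $Q$ meet essentially.

\item[(B)] (Gordon and Luecke \cite{GL1}; see also \cite[Sections 4--6]{Go}.) If two connected planar surfaces in $M$, of slopes $1/0$ and $r$, meet essentially, then $Y$ has a lens space summand.

\item[(C)] (Weidmann \cite[Theorem 1]{We}, in a special case.) Take a graph of groups in which no edge group equals an adjacent vertex group, and whose fundamental group is generated by $\rho\ge1$ elements. If only the identity fixes a segment of three edges in the Bass--Serre tree, then the graph has at most $5(\rho-1)$ edges.
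\end{enumerate}

From now on $Y$ is irreducible, and $T=T_1\cup\dots\cup T_n$ is a disjoint union of distinct JSJ tori of $Y$, each meeting $K^*$ transversely in at most $m$ points. We may assume that $Y$ has at least three JSJ tori, so no JSJ piece is $T^2\times I$. Two disjoint Klein bottles in $Y$ would be independent in $H_2(Y;\mathbb Z/2)$, which has dimension at most one. Hence at most one JSJ piece is a twisted $I$-bundle over the Klein bottle. If its boundary belongs to $T$ we discard that torus, and we add one to the final bounds.

Call the components of the preimage of $T$ in the universal cover of $Y$ \emph{planes}.

\begin{lemma}\label{acyl}
The common stabilizer in $\pi_1(Y)$ of two distinct planes is cyclic or trivial. The common stabilizer of three planes, one of which separates the other two, is trivial.
\end{lemma}

\begin{proof}
An element that preserves two planes preserves every lift of a JSJ piece or JSJ torus between them. A piece adjacent to $T$ is either hyperbolic, or Seifert fibered over a hyperbolic orbifold. In the first case no non-trivial element preserves two boundary planes of its universal cover. In the second case only the powers of the regular fiber do. This gives the first claim. A non-trivial element as in the second claim would be a power of the fibers on both sides of the middle plane. But these fibers have different slopes on a JSJ torus.
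\end{proof}

The points of $T\cap K^*$ will be called \emph{punctures}, and $|A|$ denotes the number of points in which a surface $A$ meets $K^*$. The manifolds obtained by cutting $Y$ along $T$ will be called \emph{regions}. They are irreducible and have incompressible boundary.

Among the positions of $T$ with $|T_i|\le m$ for all $i$, choose one that minimizes $|T|$. This has two consequences.

\begin{enumerate}
\item[(M1)] If $\delta\subset T$ is a disk and $\delta'$ is a disk properly embedded in a region with $\partial\delta'=\partial\delta$, then $|\delta|\le|\delta'|$.
\item[(M2)] If an annulus in a region misses $K^*$ and is parallel to an annulus $A$ in the boundary of the region, then $|A|=0$.
\end{enumerate}
Indeed, in both cases exchanging the two surfaces is an isotopy of $T$ that moves only one torus.

Since $K$ is hyperbolic, every $T_i$ has a puncture. By (M1) the surface $T\cap M$ is incompressible in $M$. It has no annulus components and $\partial M$ is a torus, so it is also boundary incompressible. Let $P$ be the sphere given by (A). By an isotopy we remove the circles of $P\cap T$ that bound disks in $P\cap M$.

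The arcs of $P\cap T\cap M$ are the edges of a graph in $P$, whose vertices are the disks of $P-\operatorname{int}M$. Delete a point of $P$ away from this graph, so that the graph lies in the plane, and let $\Lambda$ be an innermost component. The bounded faces of $\Lambda$ are disks whose interiors miss $T$. Each pair formed by a vertex of $\Lambda$ and a puncture determines exactly one end of an edge of $\Lambda$.

Each boundary component of $P\cap M$ is a longitude of the attached solid torus. Join these curves to $K^*$ by annuli that are disjoint away from $K^*$ and meet each meridian disk of $T$ in a radius. The edges of $\Lambda$ then extend to arcs in $T$ between punctures. The bounded faces of $\Lambda$ extend to 2-cells in $Y$, attached along these arcs and along $K^*$. Add further arcs between punctures until $T$ is cut into disks.

We obtain a cell complex $X\subset Y$. Its 0-cells are the punctures. Its 1-cells are the arcs of $K^*$ and the arcs in $T$, and only the latter will be called \emph{edges}. Its 2-cells, called \emph{faces}, either lie in $T$ or come from $\Lambda$. A \emph{side} of a face is an occurrence of an edge in its boundary.

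All subcomplexes $U$ of $X$ will contain $K^*$, so they are connected. Let $N(U)$ be a regular neighborhood of $U$ in $Y$, containing the attached solid torus in its interior. We measure $U$ by two numbers:
\begin{itemize}
\item $x(U)$ is the sum of $-\chi$ over the components of $\partial N(U)$ other than spheres;
\item $\rho(U)$ is the rank of the image of $\pi_1(U)$ in $\pi_1(Y)$.
\end{itemize}
Adding an edge to $U$ attaches a 1-handle to $N(U)$. This increases $x$ by at most two and $\rho$ by at most one.

We say that $U$ is \emph{closed} if every face not in $U$ has at least two sides not in $U$. If a face violates this condition, add it to $U$, together with its missing edge if it has one. This either attaches a 2-handle to $N(U)$ or leaves $N(U)$ unchanged up to isotopy. Repeating, we reach a closed subcomplex, the \emph{closure} of $U$, without increasing $x$ or $\rho$.

The surface $N(U)\cap T$ is a regular neighborhood of $U\cap T$ in $T$. We call its components \emph{patches}, and we call the components of $T-\operatorname{int}N(U)$ \emph{gaps}. Every patch contains a puncture. A torus $T_i$ is \emph{captured} by $U$ if some patch contains a curve that is essential in $T_i$, and it is \emph{free} otherwise. A captured torus stays captured when $U$ grows.

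In the plane of $\Lambda$, take all the vertices together with the edges and bounded faces that belong to $U$. The components of a regular neighborhood of this set will be called \emph{clusters}. Let $\Omega$ be the closure of the complement of the clusters in a large disk containing $\Lambda$.

\begin{lemma}\label{closed}
Let $U$ be closed, and let $S=\partial N(U)$.
\begin{enumerate}
\item No gap is a disk, and an edge not in $U$ meets its gap in an arc that is not boundary parallel. The same holds for the components of $\Omega$ and the edges of $\Lambda$ not in $U$.
\item Every curve of $S\cap T$ is essential in $M$. Of the pieces into which $T$ cuts $S$, none is a disk, and those of negative Euler characteristic have at most $3x(U)$ boundary curves in all.
\end{enumerate}
\end{lemma}

\begin{proof}
A disk component crossed by no edge gives a face outside $U$ with all its sides in $U$. If some arc is boundary parallel, an outermost one cuts off a face with exactly one side outside $U$. Both are excluded, and this proves (1).

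Suppose that a curve of $S\cap T$ bounds a disk in $T$ without punctures. This disk contains no patch, so it is a gap, contrary to (1). Thus each curve is essential in $T\cap M$, and hence in $M$. So no piece is a disk, and the sphere components of $S$ miss $T$. The numbers $-\chi$ of the remaining pieces add up to $x(U)$. A piece with $\chi<0$ has at most $-3\chi$ boundary curves, and (2) follows.
\end{proof}

The next lemma says that a cluster and a patch, if they are disks, cannot close up on each other.

\begin{lemma}\label{key}
Let $U$ be closed. Suppose that a cluster $E$ and a patch $D$ are disks. Then some vertex in $E$ and some puncture in $D$ determine an end of an edge that is not in $U$.
\end{lemma}

\begin{proof}
Suppose not. An edge of $\Lambda$ in $U$ lies in a single cluster and in a single patch. An edge not in $U$ meets the clusters and the patches only near its ends. So $E\cap D\cap M$ is a union of whole edges of $\Lambda$, and it misses $\partial E$ and $\partial D$.

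Let $\widehat E\subset S^3$ and $\widehat D\subset Y$ be the boundaries of thin product neighborhoods of $E$ and $D$. These spheres meet $M$ in planar surfaces with non-empty boundaries of slopes $1/0$ and $r$. The two planar surfaces intersect in four parallel copies of each arc of $E\cap D\cap M$.

Suppose that one of these arcs is boundary parallel in $\widehat E\cap M$. It lies in one copy of $E$. The disk that it cuts off cannot contain the other copy, since $E$ contains a vertex. So the disk lies in the same copy, and the original arc is boundary parallel in $P\cap M$. This is impossible. The same argument applies to $\widehat D\cap M$. Hence the two planar surfaces meet essentially, and by (B) $Y$ has a lens space summand. But $Y$ is irreducible and toroidal.
\end{proof}

It follows that five edges are enough to make progress on all the free tori at once.

\begin{lemma}\label{five}
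Let $U$ be closed. There is a set of at most five edges with the following property. If $U'$ is closed and contains $U$ and these edges, then every patch of $U'$ that is a disk contains at least two patches of $U$.
\end{lemma}

\begin{proof}
Let $\Omega_0$ be an innermost component of $\Omega$. By Lemma \ref{closed} it has $c\ge1$ inner boundary curves, and by its choice each of them bounds a cluster that is a disk. The edges of $\Lambda$ not in $U$ that meet $\Omega_0$ do so in disjoint essential arcs. These arcs fall into at most $3c-3$ parallel classes if $c\ge2$, and into at most one class if $c=1$. So some inner boundary curve, bounding a cluster $E$, meets at most five classes. Choose one edge from each of these classes.

Two consecutive arcs in a class cut off a bounded face of $\Lambda$ with exactly two sides outside $U$. If $U'$ contains one of these sides, then it contains the other, because it is closed. Therefore $U'$ contains every edge of $\Lambda$ incident to a vertex in $E$.

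Let $D'$ be a patch of $U'$ that is a disk, and suppose that it contains only one patch $D$ of $U$. No gap of $U$ is a disk, so $D$ is a disk, and $D'-\operatorname{int}D$ is an annulus in a gap of $U$. By Lemma \ref{key} there is an edge $e$ not in $U$ with an end determined by a vertex in $E$ and a puncture in $D$. This edge is in $U'$, so it lies in $D'$, and both its endpoints lie in $D$. It therefore meets the annulus in an arc with both ends on $\partial D$. This arc is boundary parallel in the gap, contrary to Lemma \ref{closed}.
\end{proof}

We now estimate the number of tori that a subcomplex can capture.

\begin{prop}\label{captured}
Let $U$ be closed, with $x(U)\le x$ and $\rho(U)\le\rho$, where $\rho\ge1$. Then $U$ captures at most $\frac32x+6\rho-5$ tori.
\end{prop}

\begin{proof}
Write $N=N(U)$ and $S=\partial N$. Call a curve of $S\cap T$ \emph{long} if it is essential in $T$.

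Suppose that a piece $B$ of $S$ is an annulus with long boundary curves, and that it is parallel in its region to an annulus $A\subset T$. By (M2), $A$ has no punctures. So it contains no patch, and it is a gap. The interior of $N$ is connected, misses $A\cup B$, and contains the punctures. Hence it lies outside the solid torus between $A$ and $B$, and we can enlarge $N$ by an isotopy that pushes $B$ across this solid torus and past $A$.

This move removes one gap and two curves of $S\cap T$. Captured tori stay captured, every patch still contains a puncture, and no gap is a disk. So Lemma \ref{closed}(2) still holds. After finitely many moves no such piece $B$ remains.

Now an annular piece with long boundary curves is essential in its region, so its lifts join distinct planes. By Lemma \ref{acyl}, a long curve cannot have such annuli on both of its sides. Thus every long curve lies in the boundary of a piece of negative Euler characteristic, and there are at most $3x$ long curves. Since $S\cap T_i$ bounds in $T_i$, a torus that contains a long curve contains at least two. Therefore at most $\frac32x$ tori contain long curves.

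Let $s$ be the number of captured tori without long curves. It remains to show that $s\le6\rho-5$, and we may assume that $s\ge2$. In each of these tori some patch is the complement of a union of disks. So the image $H$ of $\pi_1(N)$ in $\pi_1(Y)$ contains a conjugate of the fundamental group of each of them. They lift to $s$ disjoint incompressible tori in the cover $Y_H$ of $Y$ corresponding to $H$. These lifts split $H$ as a graph of groups with $s$ edges, and all the edge groups are $\mathbb Z^2$. The edges of its Bass--Serre tree correspond to some of the planes. By Lemma \ref{acyl}, only the identity fixes a segment of three edges, and no subgroup $\mathbb Z^2$ fixes two edges.

Suppose that an edge group equals an adjacent vertex group. Then the vertex has valence one, for otherwise a subgroup $\mathbb Z^2$ would fix two edges of the tree. Let $h$ be the number of such vertices, and delete them together with their edges. By (C) we have $s-h\le5(\rho-1)$.

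Deleting the corresponding parts of $Y_H$ leaves an orientable 3-manifold $Y_0$ with fundamental group $H$, whose boundary consists of $h$ tori. The intersection form of $\partial Y_0$ vanishes on the kernel of $H_1(\partial Y_0;\mathbb Q)\to H_1(Y_0;\mathbb Q)$. So the image of this map has dimension at least $h$, and $h\le\rho$. Hence $s\le6\rho-5$.
\end{proof}

\begin{theorem}\label{linear}
Let $K$ be a hyperbolic knot in $S^3$, and suppose that $K(r)$ is irreducible. If $n$ disjoint and distinct JSJ tori of $K(r)$ meet $K^*$ in at most $m$ points each, then $n\le45m+2$.
\end{theorem}

\begin{proof}
Let $U_0$ be the closure of $K^*$, so that $x(U_0)=0$ and $\rho(U_0)\le1$. Obtain $U_{j+1}$ from $U_j$ by adding the edges of Lemma \ref{five} and taking the closure. Then $x(U_j)\le10j$ and $\rho(U_j)\le5j+1$.

Suppose that $T_i$ is free for $U_{j+1}$. Then an innermost patch of $U_{j+1}$ in $T_i$ is a disk. By Lemma \ref{five}, $T_i$ has fewer patches for $U_{j+1}$ than for $U_j$. It has at most $m$ patches for $U_0$, and it always has at least one. So $U_m$ captures every torus.

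By Proposition \ref{captured} there are at most $15m+6(5m+1)-5=45m+1$ tori. We add one for the torus that may have been discarded.
\end{proof}

In this argument only the patches that are disks are forced to grow, so progress is slow when the patches are concentric. To do better we also fill the gaps between concentric patches. Call a gap a \emph{ring} if it is an annulus whose core bounds a disk in $T$. Let $U^+$ be obtained from $U$ by adding all the edges and faces in $T$ that meet a ring. Thus $N(U^+)$ is obtained from $N(U)$ by attaching a thickened copy of each ring.

\begin{lemma}\label{rings}
If $U$ is closed, then $x(U^+)=x(U)$ and $\rho(U^+)\le\rho(U)+\frac32x(U)$.
\end{lemma}

\begin{proof}
Write $N=N(U)$ and $S=\partial N$. Attaching the rings does not change the Euler characteristic of the boundary. Every boundary component involved, before or after, contains a curve that is essential in $M$, so it is not a sphere. Hence $x(U^+)=x(U)$.

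We make two observations. First, an annulus in $T$ that is bounded by curves of $S\cap T$ and has no punctures is a gap, because it contains no patch. Second, let $B$ be an annular piece of $S$ in a region $R$, whose boundary curves bound disks $\delta$ and $\delta'$ in $\partial R$. We claim that $|\delta|=|\delta'|$. We may assume that $\delta'$ does not contain $\delta$. Capping $B$ with a parallel copy of $\delta'$ gives a disk with boundary $\partial\delta$, so $|\delta|\le|\delta'|$ by (M1). The opposite inequality follows by symmetry if the disks are disjoint, and it is clear if $\delta'\subset\delta$.

Let $A$ be a ring. Its outer and inner boundary curves bound disks $\delta\supset\delta_1$ in $T$. Fix one side of $A$, facing a region $R$. Let $B$ and $B_1$ be the pieces of $S$ that leave $\partial\delta$ and $\partial\delta_1$ on this side. If one of them has negative Euler characteristic, call this side of $A$ \emph{exceptional}. Otherwise both are annuli. Their other boundary curves are null-homotopic in $Y$, so they bound disks $\delta'$ and $\delta_1'$ in $\partial R$. By the second observation,
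\[
|\delta'|=|\delta|=|\delta_1|=|\delta_1'| .
\]

Suppose that $\delta$ and $\delta'$ are nested. The annulus between their boundaries is a gap adjacent to $\partial\delta$, so it is $A$, and $B$ joins $\partial\delta$ to $\partial\delta_1$. Cap $B$ with a parallel copy of $\delta_1$. The resulting disk and $\delta$ bound a ball in $R$. It follows that a spanning arc of $A$ is homotopic, with its endpoints fixed, to a path in $B\subset N$. Call this side of $A$ \emph{trivial}.

Suppose instead that $\delta$ and $\delta'$ are disjoint. Then $\delta\cup B\cup\delta'$ bounds a ball $\beta$ in $R$, and $B_1$ lies in $\beta$. If $\partial\delta_1'$ were in $\delta$, it would be inside $\delta_1$. Then $\delta_1-\operatorname{int}\delta_1'$ would be a gap, and $\partial\delta_1$ would have gaps on both of its sides. So $\delta_1'\subset\delta'$, and $A'=\delta'-\operatorname{int}\delta_1'$ is a ring. We say that these sides of $A$ and $A'$ are \emph{linked}; the relation is symmetric. Since $A\cup B\cup A'\cup B_1$ lies in $\beta$, a spanning arc of $A'$ is homotopic, with its endpoints fixed, to a path in $N\cup A$.

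Linking arranges the rings in chains and cycles. In a cycle, the outer annuli $B$ would form one component of $S$ and the inner annuli $B_1$ another. A spanning arc of a ring, closed up inside $N\cap M$, would then be a loop in $M$ that meets each of these two closed surfaces once. This cannot happen in $S^3$. So there are only chains.

Attaching all the rings of one chain adds at most one generator to the image of $\pi_1(N)$ in $\pi_1(Y)$. It adds none if the chain ends in a trivial side. Every other chain ends in two exceptional sides, and by Lemma \ref{closed} there are at most $3x(U)$ exceptional sides. So at most $\frac32x(U)$ generators are added.
\end{proof}

\begin{theorem}\label{main}
Let $K$ be a hyperbolic knot in $S^3$, and suppose that $K(r)$ is irreducible. If $n$ disjoint and distinct JSJ tori of $K(r)$ meet $K^*$ in at most $m$ points each, and $k$ is a positive integer with $(4/3)^k>m$, then
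\[
n\le45k^2+2 .
\]
\end{theorem}

\begin{proof}
Let $U_0$ be the closure of $K^*$. Obtain $U_{j+1}$ by adding to $U_j^+$ the edges given by Lemma \ref{five} for $U_j$, and taking the closure. By Lemma \ref{rings},
\[
x(U_j)\le10j,\qquad \rho(U_{j+1})\le\rho(U_j)+15j+5 .
\]
Hence $\rho(U_k)\le1+5k+\frac{15}2k(k-1)$. By Proposition \ref{captured}, the number of tori captured by $U_k$ is at most
\[
15k+6+30k+45k(k-1)-5=45k^2+1 .
\]
It remains to show that $U_k$ captures every torus. As before, we then add one for the discarded torus.

Suppose that $T_i$ is free for $U_k$, and hence for all $U_j$ with $j\le k$. Let $p_j$ be the number of patches of $U_j$ in $T_i$, let $d_j$ be the number of those that are disks, and let $a_j$ be the number of rings in $T_i$. Put $\Phi_j=p_j+d_j$.

Each patch lies in a disk of $T_i$, so it has one outer boundary curve. Each of its other boundary curves is the outer boundary of a planar gap. So there are at least $p_j-d_j$ planar gaps. Now count the outer boundary curves of the patches. A ring is adjacent to one of them, every other planar gap to at least two, and the gap of genus one to at least one. Thus $p_j\ge1+2(p_j-d_j)-a_j$, and
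\begin{equation}\label{phi}
\Phi_j\le3d_j+a_j .
\end{equation}

Let $j<k$, and let $D'$ be a patch of $U_{j+1}$ in $T_i$. Suppose that it contains $p$ patches of $U_j$, of which $d$ are disks, and $a$ rings of $U_j$. Distinct rings have distinct patches on their inner boundaries, and an outermost patch in $D'$ is not one of these. So $a\le p-1$.

The contribution of $D'$ to $\Phi_j-\Phi_{j+1}$ is $p+d-2$ if $D'$ is a disk, and $p+d-1$ otherwise. We claim that it is at least $(3d+a)/4$. There are three cases.
\begin{itemize}
\item If $d=0$, then $D'$ is not a disk, since an innermost patch of $U_j$ inside a disk is a disk. The contribution is $p-1\ge a$.
\item If $p=d=1$, then $a=0$, and $D'$ is not a disk by Lemma \ref{five}. The contribution is $1$.
\item If $p\ge2$ and $d\ge1$, then $3p+d\ge7$. This is equivalent to $p+d-2\ge(3d+p-1)/4$.
\end{itemize}

Every patch and every ring of $U_j$ lies in a patch of $U_{j+1}$. Summing over $D'$ and using \eqref{phi}, we get
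\[
\Phi_j-\Phi_{j+1}\ge\tfrac14(3d_j+a_j)\ge\tfrac14\Phi_j .
\]
Now $\Phi_0\le2m$. Also $\Phi_k\ge2$, because a free torus has a patch that is a disk. Therefore $2\le2m(3/4)^k$, contrary to the choice of $k$.
\end{proof}

\section{Consequences of the bound}

Theorem \ref{main} applies to any subfamily of the JSJ tori. Suppose that $K(r)$ is irreducible and has $n\ge3$ JSJ tori, placed in any position transverse to $K^*$. For every $k\ge1$, all but at most $45k^2+2$ of them meet $K^*$ in at least $(4/3)^k$ points. In particular, one of them meets $K^*$ in at least
\[
(4/3)^{\lfloor\sqrt{(n-3)/45}\rfloor}
\]
points. The number of JSJ pieces is at most $n+1$. So in any sequence of surgeries giving a negative answer to Motegi's question, the number of punctures must grow faster than every power of the number of pieces.

The examples of \cite{ET} have five JSJ tori, each meeting $K^*$ twice. Thus for every $m\ge2$ the best possible bound lies between five and the smaller of the bounds in Theorems \ref{linear} and \ref{main}. For $m=2$ the upper bound is $92$. This is far larger than the bound of \cite{ARR}, but it also covers branched JSJ graphs, where the tori need not be nested.

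For integral slopes we used hyperbolicity only to know that $K$ is non-trivial and that every torus has a puncture. Both theorems therefore hold for an irreducible integral surgery on any non-trivial knot, provided that we count only the JSJ tori that cannot be isotoped off $K^*$. Some such condition is necessary: surgery on a connected sum of many knots has many JSJ tori, all disjoint from $K^*$. On the other hand, Lemma \ref{acyl} uses that the tori belong to the JSJ family, and we make no claim about vertical tori inside a Seifert piece.

The dependence on $m$ enters only through the number of steps needed to capture all the tori. By Proposition \ref{captured}, Motegi's question would have an affirmative answer if some closed subcomplex with universally bounded $x$ and $\rho$ always captured them all. We have not been able to prove this, and we do not know whether a surgery on a hyperbolic knot can have six JSJ tori.

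\end{document}
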